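# Interface depinning with power-law pinning forces – exact exponents

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study Leschhorn's automaton for a driven interface in 1+1 dimensions, with an arbitrarily small concentration of additional pins whose strengths have a power-law tail of index $\mu$. For $3<\mu<5$ we prove that the roughness and correlation length exponents are exactly $\zeta=(\mu+1)/(\mu-1)$ and $\nu=(\mu-1)/(\mu-3)$, with upper and lower bounds that agree up to logarithms. We also prove that the accepted value $\zeta=5/4$ fails for every $3<\mu<9$. Uncorrelated noise of finite variance can therefore change the universality class.

## I. Introduction

An elastic line driven through a random medium is commonly described by the quenched Edwards-Wilkinson equation
$$\partial_t h=\nabla^2h+F+\eta(x,h). \tag{1}$$
At the depinning threshold $F_c$ a line of length $L$ has a width $w\sim L^\zeta$, and the correlation length diverges as $\xi\sim|F-F_c|^{-\nu}$. Leschhorn [1] introduced a cellular automaton for this problem, with pinning forces $\pm1$, and measured $\zeta=1.25\pm0.01$. He left open whether discretization and non-Gaussian noise affect the universality class.

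Later simulations gave $\zeta=1.250\pm0.005$ [2] and led to the conjecture $\zeta=5/4$, $\nu=4/3$ [3], for which Shapira and Wiese [4] gave a non-rigorous argument. The functional renormalization group [5] predicts $\nu=1/(2-\zeta)$, and its expansion about four dimensions has reached three loops [6]. Rigorous work has established pinned and moving phases [7,8], and pinning at every force for very broad distributions of obstacles [9]. We know of no proof of a value of $\zeta$ or $\nu$ for a line with short-range elasticity and independent pinning forces. The corresponding exponents of the related activated random walk are also open [10].

For noise that fluctuates in time, Zhang and Krug [11] argued that power-law tails change the roughness. Their reasoning suggests the following estimate here. The strongest pin in a box $L\times L^\zeta$ has strength $L^{(1+\zeta)/\mu}$. Equating this with the elastic force $L^{\zeta-1}$ gives
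$$\zeta=\frac{\mu+1}{\mu-1},\qquad \nu=\frac1{2-\zeta}=\frac{\mu-1}{\mu-3}. \tag{2}$$
Estimates of this kind have been proved for directed paths with weights of infinite variance [12], where the largest weights carry the whole energy. In our problem the many weak pins determine the threshold, and one must show that their collective fluctuations do not mask the strong pins.

Here we prove that eq. (2) is exact for $3<\mu<5$, and that it bounds the roughness from below for all larger $\mu$. We do not determine the exponents of the pure $\pm1$ model.

## II. The model

Each cell $(i,h)$ of the square lattice carries a sign $\eta_{i,h}$, equal to $+1$ with probability $p$ and to $-1$ with probability $q=1-p$. It also carries a pin of strength $s_{i,h}$, with
$$P(s=0)=1-\rho,\qquad P(s=k)=\rho\,c_\mu k^{-\mu-1}\quad(k=1,2,\dots). \tag{3}$$
Here $\mu>3$, $0<\rho\le1/2$, and $c_\mu$ is a normalization. All these variables are independent. Fix an integer $g\ge1$ and write $\Delta h_i=h_{i+1}+h_{i-1}-2h_i$. Starting from $h_i=0$, at each time step every column with
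$$v_i=\Delta h_i+g\,\eta_{i,h_i}-s_{i,h_i}>0 \tag{4}$$
advances by one. For $\rho=0$ this is the automaton of ref. [1].

We use three observables.

- On a ring of $L$ columns, $w^2(L)$ is the mean spatial variance of the final heights. This is the quantity used to measure $\zeta$ in ref. [1].
- On the infinite line, $H_\infty(p)$ is the mean final height of a column.
- On $[0,L]$ with both ends held at zero, $W(L)$ is the least integer $W$ such that, with probability at least $1/2$, all heights stay smaller than $W$.

The threshold of a cell is $a(i,h)=s_{i,h}-g\eta_{i,h}\ge-g$. An integer profile $u$ is *pinned* on an interval if $\Delta u_i\le a(i,u_i)$ at all interior columns. Two standard facts will be used throughout.

*No passing* [13]. If $u$ is pinned, $h\le u$ and $h_i=u_i$, then $\Delta h_i\le\Delta u_i$, so column $i$ does not move. Thus the interface never crosses a pinned profile. For the same reason the minimum of two pinned profiles is pinned, and lowering an end value keeps a profile pinned. In particular $W(L)$ is the least $W$ for which a pinned profile on $[0,L]$ with values in $[0,W)$ exists with probability at least $1/2$. It is nondecreasing in $L$.

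*Tilt symmetry* [5]. For deterministic integers $\phi_i$, the field $a(i,h+\phi_i)$ has the same law as $a(i,h)$.

## III. Exact results

We write $A\lesssim B$ if $A\le B\log^CL$ for some constant $C$ and all large $L$. We write $A\approx B$ if $A\lesssim B\lesssim A$. In statements about $p\to p_c$, the role of $L$ is played by $1/|p-p_c|$.

**Theorem 1.** *Let $\mu>3$ and $0<\rho\le\rho_0(g,\mu)$. There is $p_c\in(0,1)$ such that, on the infinite line, almost surely every column stops if $p<p_c$ and none does if $p>p_c$. If $\mu<5$, the following holds with the exponents (2).*

*(a) At $p=p_c$, $\ w(L)\approx W(L)\approx L^\zeta$.*

*(b) As $p\uparrow p_c$, $\ H_\infty(p)\approx(p_c-p)^{-\zeta\nu}$.*

*(c) For suitable $C_1,C_2$, the probability that the ring stops below height $L^\zeta\log^{C_1}L$ tends to 1 if $p\le p_c+L^{-1/\nu}$, and to 0 if $p\ge p_c+L^{-1/\nu}\log^{C_2}L$.*

**Theorem 2.** *For $\mu\ge5$, $0<\rho\le\rho_0$ and $p=p_c$,*
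$$\frac{\mu+1}{\mu-1}\le\limsup_{L\to\infty}\frac{\log W(L)}{\log L}\le\frac32 .$$

Put $\chi_0=2/(\mu-1)$ and fix $\chi\in(1/2,1)$ with $\chi\ge\chi_0$. For $\mu<5$ we take $\chi=\chi_0=\zeta-1$. Throughout, $L$ is large and $\lambda=\lceil\log^2L\rceil$. Constants may depend on $g,\mu,\chi$. In parts a) and b) all estimates are uniform in $p$ and $\rho$.

### a) Lowest profiles

For an integer $S\ge g+1$, the *$S$-medium* has thresholds $\min(a,S)$. A profile pinned in it remains pinned when the cutoff is raised or removed. A *segment* is an interval $[x,y]$ together with two end heights. We denote its length by $n=y-x$ and the slope of its chord by $r$.

In the $S$-medium every segment has a lowest pinned profile $u$. Indeed, strongly concave profiles are pinned, $\Delta u\le S$ gives a lower bound, and we may take minima. The restriction of $u$ to a subinterval is again lowest, because splicing in a lower piece only decreases $\Delta u$ at the joints.

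Also $\Delta u_i\ge-g-1$, since otherwise $u_i$ could be lowered by one. Hence $|\Delta u|\le S$, and $u$ stays within $Sn^2$ of the chord. This allows union bounds over the polynomially many subsegments that $u$ could visit.

Define the end forces
$$X=r-(u_{x+1}-u_x),\qquad Y=(u_y-u_{y-1})-r,\qquad X+Y=\sum_{x<i<y}\Delta u_i. \tag{5}$$
Every pinned profile with the same ends has first slope at least $r-X$ and last slope at most $r+Y$. Reflection exchanges $X$ and $Y$.

The *$\kappa$-parabola* $\pi_i$ of the segment is its chord minus $\kappa(i-x)(y-i)/2$. Let $X_{[x,i]}$ be the end force of $u$ restricted to $[x,i]$. That restriction has chord slope $r+X_{[x,i]}-X$. Therefore
$$\big|X_{[x,i]}-\kappa(i-x)/2\big|\le\sigma\ \text{ for all }x<i\le y\quad\Longrightarrow\quad|u-\pi|\le2\sigma n. \tag{6}$$

Finally, let $M_n$ be the largest value of $u_n$ among profiles pinned on $[0,n]$ with $u_0=0$ and $u_1\le0$. (Profiles are built from left to right in a similar way in ref. [8].) By tilt symmetry, the lowest profile with ends $0,b$ satisfies $P(u_1\le k)=P(M_n+kn\ge b)$. So its $u_1$ has the law of $\lceil(b-M_n)/n\rceil$, and for every segment there is a coupling with
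$$|X-M_n/n|\le1. \tag{7}$$

### b) Renormalization

Call the $S$-medium *$(\ell,\kappa,\sigma,\delta)$-regular* if $P(|X-\kappa n/2|>\sigma)\le\delta$ for every segment of length $n\le\ell$. The same then holds for $Y$. For $\delta<1$ the case $n=1$ gives $|\kappa|\le2\sigma$.

We alternate two steps: the first increases the length, and the second admits stronger pins. In both lemmas all lengths, cutoffs and errors are at most $L^2$, and $\delta\le e^{-\log^2L}$.

**Lemma 1.** *Let the $S$-medium be $(\ell,\kappa,\sigma,\delta)$-regular, with an integer $\sigma\ge S$. For an integer $m\geq1$ it is then $(m\ell,\kappa',100\sigma\lambda\sqrt m,\delta')$-regular for some $\kappa'$, where $\delta'=L^C\delta+2e^{-2\lambda^2}$.*

*Proof.* Cut $[0,n]$, $n\le m\ell$, into $k\le m$ blocks $[x_{j-1},x_j]$ of lengths $\ell_j\le\ell$. Given heights $b_0=0,b_1,\dots,b_k$ at the joints, let $r_j,X_j,Y_j$ refer to block $j$. Put $Q_j=Y_j+\min(a(x_j,b_j),S)$. Then $M_n$ is the maximum of $b_k$ subject to
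$$r_1\le X_1,\qquad r_{j+1}-r_j\le Q_j+X_{j+1}\quad(1\le j<k). \tag{8}$$

Clip each $X_j$ and $Y_j$ to the interval $\kappa\ell_j/2+[-\sigma,\sigma]$, and call the resulting maximum $\tilde M_n$. In both problems the right sides of (8) are polynomially bounded in $L$. A very negative slope forces all later slopes to be very negative, so maximizers have $|b_j|\le L^C$. A union bound over these heights gives $P(\tilde M_n\ne M_n)\le L^C\delta$, with a larger $C$. (A similar union bound over boundary data appears in ref. [10].)

The clipped functions $(X_j,Q_j)$ depend only on the columns in $(x_{j-1},x_j]$, so they are independent for different $j$. Reveal them from left to right. Fix the blocks before $j$, and let $E_\pm$ be the mean of $\tilde M_n$ when block $j$ is replaced by the constants
$$X_j=\kappa\ell_j/2\pm\sigma,\qquad Q_j=\kappa\ell_j/2\pm2\sigma .$$
By monotonicity of (8), the conditional mean after revealing block $j$ lies in $[E_-,E_+]$.

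Now add $\phi_i=2\sigma(i-x_{j-1})_++4\sigma(i-x_j)_+$ to the heights. This maps the solutions of the minus problem bijectively onto those of the plus problem, with the later blocks sheared. The shear does not change their law, so $E_+-E_-=\phi_n\le6\sigma n$. The Azuma-Hoeffding inequality gives
$$P\big(|\tilde M_n-E\tilde M_n|>6\sigma n\lambda\sqrt m\big)\le2e^{-2\lambda^2}.$$
Put $f(n)=E\tilde M_n/n$ and $\tau=7\sigma\lambda\sqrt m$. By (7), each of $X,Y$ is within $\tau$ of $f(n)$, except with probability $\delta'$.

It remains to show that $f$ is nearly linear. Take a lowest profile of length $n+n'\le m\ell$ and cut it at $n$. By a union bound over the height at the cut, with positive probability all six end forces obey the last estimate. Eq. (5) then gives
$$|f(n+n')-f(n)-f(n')|\le4\tau .$$
Choose $\kappa'$ so that $e(n)=f(n)-\kappa'n/2$ vanishes at $m\ell$. Let $|e|$ attain its maximum $e^*$ at $n^*$. If $n^*\le m\ell/2$, doubling $n^*$ gives $2e^*-4\tau\le e^*$. If $m\ell/2<n^*<m\ell$, then $|e(m\ell-n^*)|\ge e^*-4\tau$, and doubling gives $2e^*-12\tau\le e^*$. So $e^*\le12\tau$, and the total error is at most $13\tau$. ∎

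**Lemma 2.** *Let the $S$-medium be $(\ell,\kappa,S',\delta)$-regular, where $S'\ge S$ is an integer and $\ell^2S'S^{-\mu}\le1/\lambda$. Then the $S'$-medium is $(\ell,\kappa,3\lambda^2S',L^C\delta+2e^{-\lambda^2})$-regular.*

*Proof.* Let $u$ be the lowest profile of a segment in the $S'$-medium. Outside an event of probability $L^C\delta$, every subsegment that $u$ could visit obeys the regularity bounds of the $S$-medium.

Let $k$ be the number of interior columns with $a(i,u_i)>S$. These columns cut any interval $[x,j]$ into at most $k+1$ pieces. On each piece $u$ is pinned in the $S$-medium, and hence is lowest there. By (5),
$$\Big|\sum_{x<i<j}\Delta u_i-\kappa(j-x)\Big|\le2(k+1)S'+kS' .$$
The end force $X_{[x,i]}$ is the average of these sums over $x<j\le i$. Since $|\kappa|\le2S'$,
$$|X_{[x,i]}-\kappa(i-x)/2|\le3(k+1)S'. \tag{9}$$
This is the desired bound if $k<\lambda^2$.

By (6) and (9), the $k$ cells with $a>S$ lie within $6(k+1)S'n$ of the $\kappa$-parabola. For given $k\ge1$ this region is deterministic and has at most $25kS'\ell^2$ cells. The mean number of them with $a>S$ is at most $Ck/\lambda\le k/e^2$. So there are $k$ or more with probability at most $e^{-k}$. Summing over $k\ge\lambda^2$ finishes the proof. ∎

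**Proposition 3.** *There are a number $\kappa=\kappa(p)$, cutoffs $L^\chi\le S(L)\lesssim L^\chi$, and an error $\sigma(L)=L^\chi\log^CL$ with the following properties.*

*(i) For a segment of length $n\le L$, outside an event of probability $e^{-\log^2L}$, the lowest profile in the $S(L)$-medium satisfies*
$$|X-\kappa n/2|\le\sigma(L),\qquad|Y-\kappa n/2|\le\sigma(L),\qquad|u-\pi|\le\sigma(L)\,n. \tag{10}$$

*(ii) For a segment of length $L$, with probability tending to 1, the full medium has a lowest pinned profile. It satisfies (10) and is also lowest for every cutoff $S\ge L$.*

*Proof.* Choose an integer $A$ with $A(\chi-1/2)\ge4$, and put
$$m=\lambda^A,\qquad\ell_j=m^j,\qquad S_j=\lceil\lambda^{2A}\ell_j^\chi\rceil .$$
We claim that the $S_j$-medium is $(\ell_j,\kappa_j,3\lambda^2S_j,\delta_j)$-regular for some $\kappa_j$. For $j=0$ this holds with $\kappa_0=\delta_0=0$. Lemma 1 reaches length $\ell_{j+1}$ with error
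$$300\lambda^3\sqrt m\,S_j\le\tfrac12m^\chi S_j\le S_{j+1}.$$
Lemma 2 then raises the cutoff to $S_{j+1}$, because $\chi(\mu-1)\ge2$ and $\mu>3$ give
$$\ell_{j+1}^2S_{j+1}S_j^{-\mu}\le2m^3\ell_j^2S_j^{1-\mu}\le2\lambda^{-A}.$$
Stop at the first $J$ with $\ell_J\ge L$. We have $J\le\log L$ and $\delta_{j+1}\le L^C(\delta_j+e^{-\lambda^2})$, so all $\delta_j\le e^{-\log^3L}$. Set $S(L)=S_J$. With (6) and a union bound this proves (i), except that the curvature $\kappa^{(L)}=\kappa_J$ depends on $L$.

Now let $n\le N\le N'\le2N$. Compare the lowest profiles of a segment of length $n$ for the cutoffs $S(N)$ and $S(N')$. The one with the higher cutoff lies within $nN^\chi\log^CN$ of a deterministic parabola, except with probability $e^{-\log^2N}$. If that region has no cell with $a>N^\chi$, the two profiles coincide. Since $\chi-\chi\mu\le-2$,
$$P(\text{the two profiles differ})\le(n/N)^2\log^{C_0}N. \tag{11}$$
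Taking $n=\lfloor N/\log^{C_0}N\rfloor$ and comparing end forces gives $|\kappa^{(N)}-\kappa^{(N')}|\le N^{\chi-1}\log^CN$. So $\kappa^{(L)}$ has a limit $\kappa$, with $|\kappa^{(L)}-\kappa|\lesssim L^{\chi-1}$. This proves (i).

For (ii), sum (11) with $n=L$ over $N=2^kN_0$, $k\geq0$, where $N_0=\lceil L\log^{C_0}L\rceil$. The sum tends to zero. So with probability tending to 1 the lowest profile is the same for all these cutoffs. By monotonicity it is then the same for all $S\ge S(N_0)$, and $S(N_0)\le L$. Any profile pinned in the full medium is pinned for some cutoff, so this profile is lowest there too. Apply (i) at scale $N_0$ and enlarge $C$. ∎

By (7) and (ii), $2M_L/L^2\to\kappa$ in probability, uniformly in $p$, $\rho$ and the cutoff $S\ge L$. In particular $\kappa$ does not depend on $\chi$ and is nonincreasing in $p$.

### c) The threshold

**Lemma 4.** *For small $\rho>0$, $\kappa(p)$ has a unique zero $p_c\in(0,1)$. Near it, $c|p-p_c|\le|\kappa(p)|\le C|p-p_c|$ with $c>0$.*

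*Proof.* First fix a large $L$ and the cutoff $S=L$, so that $P(|2M_L/L^2-\kappa|>1/4)<1/2$ for all $p,\rho$. This shows that $\kappa$ is bounded. The variable $M_L$ depends on a fixed finite set of cells. If $p$ and $\rho$ are small, then with probability above $1/2$ all these cells have $a=g$, and $M_L=gL(L-1)/2$. So $\kappa>0$. Likewise $\kappa<0$ if $q$ and $\rho$ are small.

Now take the cutoff $S=L^4$ and an integer $B>\sup|\kappa|$, and let
$$\Phi(p)=\sum_{|b|\le BL^2}P(M_L\ge b),\qquad\text{so that}\qquad\Phi/L^2\to B+\kappa/2 .$$
These events depend on $O(SL^3)$ cells. Let $n_i(b)$ be the mean number of cells in column $i$ whose sign decides the event $M_L\ge b$; call them pivotal. Russo's formula [14] gives $-\Phi'=\sum_{b,i}n_i(b)$. By tilt symmetry, adding an integer $k$ to all thresholds of column $i$ shifts the law of $M_L$ by $k(L-i)$.

For the upper bound, suppose a pivotal cell has sign $-1$. Every profile realizing $M_L\ge b$ passes through it. So the column has at most one such cell, and lowering its thresholds by $2g$ destroys the event. Hence
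$$q\,n_i(b)\le P\big(b\le M_L<b+2g(L-i)\big),$$
and $-\Phi'\le gL^2/q$.

For the lower bound, consider the event that $M_L<b$, but $M_L\ge b$ after adding 1 to the thresholds of column $i$. Its probability is $P(b-(L-i)\le M_L<b)$. A profile uses one cell per column, so on this event it is enough to raise a single cell. Except with probability $O(L^3S^{1-\mu})$, that cell has $a\le S-2g$.

If its sign is $+1$, it is pivotal. If its sign is $-1$, it becomes pivotal when $s$ is increased by one. By (3) this change reduces the probability by at most a constant factor. Therefore
$$n_i(b)\ge c\,P\big(b-(L-i)\le M_L<b\big)-CL^3S^{1-\mu}.$$
Summing over $b$ and $i$ gives $-\Phi'\ge c'L^2$. Integrate both bounds in $p$ and let $L\to\infty$. ∎

**Lemma 5.** *On the infinite line, if $\kappa<0$, all heights diverge almost surely. If $\kappa>0$ and $\sigma(N)\le\kappa N/100$ for all $N\ge L$, then $P(h_0(\infty)>\kappa L^2)\le Ce^{-\log^2L}$.*

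*Proof.* If one column stops, so do its neighbours, and $h(\infty)$ is a nonnegative pinned profile. It lies above the lowest profile on $[-L,L]$ with zero ends. For $\kappa<0$, Proposition 3(ii) shows that the centre of that profile tends to infinity in probability. This proves the first claim.

For $\kappa>0$, place joints at $x=\pm2^kL$, $k\ge0$, at heights $\lceil\kappa(x^2/4+L^2)\rceil$. Connect them by the profiles of Proposition 3(i), each taken at the scale of its own length. Outside an event of probability $Ce^{-\log^2L}$, all of them obey (10). The resulting profile is then nonnegative, and $u_0\le\kappa L^2$. At a joint between lengths $n$ and $n'$,
$$\Delta u\le\kappa(n+n')\left(\tfrac14-\tfrac12+\tfrac1{100}\right)+2\le-g .$$
So the whole profile is pinned, and no passing applies. ∎

Lemmas 4 and 5 prove the first assertion of Theorem 1.

### d) A lower bound on the roughness

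The next lemma shows that a line which is too smooth can be steered cheaply onto strong pins, and so is not critical.

**Lemma 6.** *Let $L=2^n$ be large. If $\sum_{k=0}^nW(2^k)/2^k\le L^{\chi_0}/\log^4L$, then $\kappa\ge L^{\chi_0-1}/(2\log L)$.*

*Proof.* Put $\tau=L^{\chi_0}/\log L$. We first show that a segment of length between 2 and $L$ has a pinned profile with
$$\text{first slope}\le r+\tau,\qquad\text{last slope}\ge r-\tau, \tag{12}$$
except with probability $2(n+1)2^{-\lambda}$.

Place the left end at $(0,0)$, and define the slopes
$$\alpha_n=\lceil r\rceil,\qquad\alpha_k=\alpha_{k+1}+\lceil\lambda W(2^{k+1})/2^k\rceil\quad(0\le k<n).$$
Stack $\lambda$ disjoint strips of slope $\alpha_k$ and height $W(2^k)$. Except with probability $2^{-\lambda}$, they contain a profile $u^k$, pinned on $[0,2^k]$, with
$$\alpha_ki\le u^k_i<\alpha_ki+\lambda W(2^k).$$
The choice of slopes gives $u^{k+1}\le u^k$ at $i=2^k$. Let $u_i=\min\{u_i^k:2^k\ge i\}$. For $0<i<L$ this minimum is attained by some $k$ with $2^k>i$, so $u$ is pinned.

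Moreover $u_i\ge ri$, and
$$u_1\le r+n+1+2\lambda\sum_{k=0}^nW(2^k)/2^k\le r+\tau .$$
Lower the two ends to their prescribed heights. The minimum of this profile and the one built in the same way from the right end satisfies (12).

Now let $N=L^K$, with $K$ a large fixed integer, and consider the parabola $\tau i(i-N)/(2L)$. For $1\le j<2N/L$, take the cells within vertical distance $\tau L$ of it in the columns $[jL/2,\,jL/2+L/4]$. The mean number of these cells with $a\ge20\tau$ is at least $cL^2\tau^{1-\mu}\ge c\log^2L$.

With probability tending to 1, each window therefore contains such a pin. By a union bound, (12) also holds for all segments joining cells of consecutive windows, including the end points $(0,0)$ and $(N,0)$.

Choose one pin per window and join them. Their spacings lie between $L/4$ and $3L/4$, so each chord slope differs from that of the parabola by at most $8\tau$. At a pin, $\Delta u\le\tau+16\tau+2\tau<20\tau$. The joined profile is thus pinned, and its first slope is at most $-\tau N/(2L)+10\tau$. Proposition 3(ii) yields
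$$\kappa N/2+\sigma(N)\ge\tau N/(2L)-10\tau .$$
For large $K$ this gives $\kappa\ge\tau/(2L)$. ∎

### e) The exponents

**The clamped line.** Suppose $0\le\kappa\le L^{\chi-1}$. Apply (10) to a horizontal segment of length $\ell\le L$ at height $\lceil\kappa\ell^2/8+\sigma(\ell)\ell\rceil$. For large $\ell$ this gives $W(\ell)\le3\sigma(\ell)\ell$. Hence
$$W(\ell)/\ell\le\ell^\chi\log^CL\qquad(1\le\ell\le L). \tag{13}$$

For $\mu\ge5$ and $\kappa=0$, any $\chi\in(1/2,1)$ is allowed, which proves the upper bound of Theorem 2. If its lower bound failed, the hypothesis of Lemma 6 would hold for all large $L$. This would give $\kappa>0$, a contradiction. Theorem 2 follows.

From now on $\mu<5$ and $\chi=\chi_0$. Let $0\le\kappa\le L^{\chi-1}/\log^2L$. Apply Lemma 6 at the largest power of two not exceeding $L$. It produces some $\ell\le L$ with $W(\ell)/\ell\gtrsim L^\chi$. By (13), $\ell\gtrsim L$. Since $W$ is nondecreasing,
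$$W(L)\approx L^\zeta\qquad\text{if }0\le\kappa\le L^{\chi-1}/\log^2L. \tag{14}$$

**A bound on slopes.** Let $\kappa$ be as in (14) and let $H\lesssim L^\zeta$. With probability tending to 1, every profile pinned on $[-L,2L]$ with values in $[0,H]$ satisfies
$$|u_{i+1}-u_i|\le G\quad(0\le i<L),\qquad\text{where }G\lesssim L^\chi. \tag{15}$$
The same holds on the ring.

To see this, choose $N=\lceil L\log^CL\rceil$ with $LH/N^{2+\chi}\to0$. Since $\chi\mu=2+\chi$, with probability tending to 1 the box has no cell with $a>N^\chi$. The profile is then pinned in the $S(N)$-medium. By Proposition 3(i) and a union bound, all segments of length $L$ in the box have $X,Y\le\kappa L/2+\sigma(N)$. Each bond is the first bond of one such segment and the last bond of another, and $|r|\le H/L$. The remark after (5) gives (15).

**The ring: upper bound and part (c).** Let $|\kappa|L\le\sigma=\sigma(L)$, and consider a layer of $H_0=\lfloor L^\zeta\log^{C_1}L\rfloor$ rows. For large $C_1$ we have $LH_0\sigma^{-\mu}\to\infty$. So with probability tending to 1 the middle third of the layer contains a cell with $a\ge3\sigma$.

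Join this cell to itself around the ring by the profile of Proposition 3(i). A union bound makes (10) valid for every possible choice of the cell. The profile stays in the layer, and at the cell $\Delta u=-X-Y\le3\sigma$. It is therefore a pinned ring.

Disjoint layers are independent, so the final height is at most $H_0$ times a geometric variable of bounded mean. Thus $w(L)\lesssim L^\zeta$ at $p_c$.

Since $1/\nu=1-\chi$, Lemma 4 gives $|\kappa|L\le\sigma$ also at $p=p_c+L^{-1/\nu}$. Monotonicity in $p$ proves the first half of (c).

At $p=p_c+L^{-1/\nu}\log^{C_2}L$ we have $-\kappa L^2\ge cL^\zeta\log^{C_2}L$. A final ring configuration lies above the lowest profile on $[0,L]$ with zero ends. For large $C_2$, Proposition 3(ii) shows that this profile exceeds $H_0$ with probability tending to 1. With monotonicity this proves the second half.

**The ring: lower bound.** At $p_c$ put $\ell=\lfloor L/\lambda\rfloor$ and $V=W(\ell)-1$. By (14), $V\approx L^\zeta$. The ring contains $\lambda$ arcs of length $\ell$ with disjoint interiors. A given strip of $V$ rows therefore contains a pinned ring with probability at most $2^{-\lambda}$.

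Sum over the strips starting below $H_0$. With probability tending to 1, the final configuration has $\max h-\min h\ge V$ and obeys (15). Some column then differs from the mean height by at least $V/2$, and at least $V/(4G)$ columns differ from it by at least $V/4$. The spatial variance is at least
$$\frac{V^3}{64\,GL}\gtrsim L^{3\zeta-\chi-1}=L^{2\zeta}.$$
This completes (a).

**The infinite line.** Let $\kappa>0$ be small. The condition of Lemma 5 holds for all $L\ge\xi$, with $\xi\approx\kappa^{-\nu}$. Integrating its tail bound gives $H_\infty\le C\kappa\xi^2\lesssim\kappa^{-\zeta\nu}$.

Conversely, take the largest $L$ allowed in (14), so that $L\approx\kappa^{-\nu}$, and put $V=W(L)-1$. By Lemma 5 and a union bound, $h(\infty)\lesssim L^\zeta$ on $[-L,2L]$ with probability tending to 1. Hence (15) applies to $h(\infty)$.

By the definition of $W$, the maximum of $h(\infty)$ on $[0,L]$ is at least $V$ with probability above $1/2$. In that case at least $\min(L/2,V/(2G))\gtrsim L$ columns of $[0,L]$ have height at least $V/2$. Translation invariance gives $H_\infty\gtrsim L^\zeta\approx\kappa^{-\zeta\nu}$. Lemma 4 now yields (b), and Theorem 1 is proved. ∎

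## IV. Discussion

As $\mu$ decreases from 5 to 3, the roughness exponent takes every value between $3/2$ and 2. For example, $\mu=4$ gives $\zeta=5/3$ and $\nu=3$. These values do not depend on $g$ or on the small concentration $\rho>0$. The roughness exceeds even the value $3/2$ obtained by ignoring the height dependence of the noise [15]. Parts (b) and (c) of Theorem 1 confirm the relation $\nu=1/(2-\zeta)$ on both sides of the threshold.

Theorem 2 shows that the effect extends much further, since $(\mu+1)/(\mu-1)>5/4$ for $\mu<9$. Thus eight finite moments of the pinning force are not enough to guarantee the accepted exponent. In this sense the answer to Leschhorn's question about non-Gaussian noise is that it can change the universality class.

Our information on the dynamics is weaker. Until the ring stops, each step advances at least one column, and no column advances by more than one. At $p_c$ and for $\mu<5$, the stopping time therefore lies between $L^\zeta$ and $L^{1+\zeta}$, up to logarithms and with probability tending to 1. A dynamical exponent must satisfy $z\ge\zeta>3/2$, which excludes the value $z\simeq1.42$ of the $\pm1$ model [1]. We do not obtain $z$ or the velocity exponent exactly, and we do not treat 2+1 dimensions.

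The restriction $\mu<5$ comes from Lemma 1, which allows the force fluctuations of the weak pins to grow like $L^{1/2}$. Simulations indicate a growth like $L^{1/4}$. We therefore conjecture that eq. (2) remains exact up to $\mu=9$ and that $\zeta=5/4$ beyond. We have no proof of this.

## V. Summary

We have determined the static exponents of Leschhorn's automaton in 1+1 dimensions in the presence of dilute power-law pins. For $3<\mu<5$ they are $\zeta=(\mu+1)/(\mu-1)$ and $\nu=(\mu-1)/(\mu-3)$. For all $3<\mu<9$ the accepted value $\zeta=5/4$ is rigorously excluded. The exponents for bounded noise remain unproved.
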